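\documentclass[pra,amsfonts]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An Arrow of Time Operator without Absolutely Continuous Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{We show that a self-adjoint operator can indicate the direction of time even when the Hamiltonian has no absolutely continuous spectrum. A Hamiltonian with spectrum $[0,\infty)$, of any spectral type and degeneracy, admits a self-adjoint operator with invariant domain and strictly decreasing expectation values if and only if it has no ground state. The construction applies whenever the singular part of the Hamiltonian is carried by the interior of its spectrum, and so covers the fully localized Anderson model. The operator is unbounded, as it must be once singular spectrum is present. We also prove that if the spectrum has zero logarithmic capacity, in particular if it is discrete, every self-adjoint operator with invariant domain and monotonic expectation values is conserved.}
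\end{abstract}
\maketitle

Although the Schr\"odinger evolution is reversible, there are observables whose expectation values decrease along every trajectory. Such Lyapunov operators order the states of a closed system in time without any coarse graining. The known examples belong to systems with an absolutely continuous energy spectrum, whose states disperse and never return, and it is natural to suppose that this is essential. Our main result is that it is not. When the spectrum is an interval, an arrow of time operator exists precisely when no endpoint of the interval is an eigenvalue.\\

Strauss, Silman, Machnes, and Horwitz (SSMH) constructed a bounded Lyapunov operator for Hamiltonians with absolutely continuous spectrum $[0,\infty)$ of finite uniform degeneracy, and asked about other spectra \cite{SSMH}. Infinite degeneracy is covered in \cite{Strauss}. Hall related their operator to the sign of the canonical time observable and extended it to nonuniform degeneracy, while noting the difficulty of mixed and discrete spectra \cite{Hall}. Hegerfeldt, Muga, and Mu\~noz then found the general form of bounded Lyapunov operators \cite{HMM}. All these constructions require absolute continuity. For bounded operators this cannot be avoided, by the positive commutator theory of Putnam and Kato \cite{PK}.

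That theory leaves room for observables which, like position and momentum, are unbounded in both directions. So do the no-go theorems of Pauli, of Misra, Prigogine, and Courbage, and of Unruh and Wald \cite{nogo}. They demand, respectively, conjugacy to the Hamiltonian, compatibility of the operator with its rate of change, and zero probability of running backwards, and we make none of these demands. Both the possibilities and the obstructions for such observables therefore have to be found afresh.\\

We first state our results, present the operator, and prove its Lyapunov property. The operator is written in a normal form of the dynamics, which we derive next by adapting an idea of Totik \cite{Totik} to Krein's inverse spectral theory \cite{Krein,Denisov}. We then explain why the operator must be unbounded, and prove two no-go theorems that hold without any boundedness assumption. We close with examples and with the cases that remain open.\\

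Let $H$ be self-adjoint on a separable Hilbert space $\mathcal H$, with spectrum $\sigma(H)$, and let $U(t)=e^{-iHt}$. We set $\hbar=1$, fix a unit of energy, and take inner products antilinear in the first entry. A self-adjoint $M$ with domain $\mathcal D$ is a \emph{Lyapunov operator} if $U(t)\mathcal D\subset\mathcal D$ for all real $t$, and
\begin{equation}
\langle M(t)\rangle_\psi=\langle U(t)\psi,MU(t)\psi\rangle
\end{equation}
is nonincreasing for every $\psi\in\mathcal D$. The states in which a measurement of $M$ has a finite mean form the space $\mathcal Q=\mathrm{Dom}\,|M|^{1/2}$. This space is then also invariant, and the monotonicity extends to it \cite{foot}. We call $M$ an \emph{arrow of time operator} if $\langle M(t)\rangle_\psi$ is strictly decreasing for every nonzero $\psi\in\mathcal Q$. The operator of SSMH is of this kind \cite{Hall}. We claim the following.

(I) \emph{If the point and singular continuous parts of the spectral measure of $H$ vanish on the boundary of $\sigma(H)$, then $H$ has an arrow of time operator. If $\sigma(H)=[0,\infty)$ and $0$ is not an eigenvalue, the operator can be chosen so that}
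\begin{equation}
\langle M(t)\rangle_\psi\le\langle M(0)\rangle_\psi-t\,\langle\psi,(1-e^{-H})\psi\rangle\,,\qquad t\ge0,\quad\psi\in\mathcal Q\,.
\label{main}
\end{equation}

(II) \emph{If $\inf\sigma(H)$ or $\sup\sigma(H)$ is an eigenvalue, then $H$ has no arrow of time operator.}

(III) \emph{If $\sigma(H)$ has zero logarithmic capacity, for instance if it is countable, then every Lyapunov operator commutes with $U(t)$.}

Claims (I) and (II) give the criterion announced above for any Hamiltonian whose spectrum is an interval, bounded or not. They also settle every $H$ that is bounded below and whose essential spectrum is a half-line or empty. Such an $H$ has an arrow of time operator if and only if it has no ground state, since without a ground state its whole spectrum is that half-line.\\

To construct the operator, let $(\alpha,\beta)$, with $-\infty\le\alpha<\beta\le\infty$, be a component of the interior of $\sigma(H)$, and restrict $H$ to the corresponding spectral subspace. The function
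\begin{equation}
f(E)=\ln\frac{e^{E}+e^{\alpha}}{1+e^{E-\beta}}
\end{equation}
maps $\mathbb R$ onto $(\alpha,\beta)$ and satisfies $0<f'\le1$. Hence $H=f(D)$, where $D$ is self-adjoint with spectrum $\mathbb R$. We shall prove below that \emph{every self-adjoint operator with spectrum $\mathbb R$ is unitarily equivalent to a countable direct sum of operators on $L^2(\mathbb R)$ of the form}
\begin{equation}
D=-i\frac{d}{dx}+V\,,\qquad (V\psi)(x)=v(x)\psi(-x)\,,\qquad v(-x)=\overline{v(x)}\,,\quad |v|\le\tfrac14\,.
\label{normal}
\end{equation}
This is a Dirac operator on a half-line, with its incoming and outgoing components placed at $x<0$ and $x>0$. On each summand our operator is
\begin{equation}
M=-\pi\int_{-\infty}^{\infty}dt\,\sech^2(\pi t)\;e^{iDt}\sinh(x)\,e^{-iDt}\,.
\label{M}
\end{equation}
The idea is that free motion increases $\sinh x$ faster than the backscattering $V$ can reduce it. The average over $t$ transfers this monotonicity from the evolution generated by $D$ to that generated by $f(D)$.

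Write $S=\sinh x$ and $N=\cosh x$. Let $\mathcal D$ be their common domain, with the norm $\|\psi\|_1=\|N\psi\|=\|(S+i)\psi\|$. Translation by $t$ has norm at most $e^{|t|}$ on $\mathcal D$, and $V$ commutes with $N$. By the Dyson series, $e^{-iDt}$ is a strongly continuous group on $\mathcal D$ with
\begin{equation}
\|e^{-iDt}\psi\|_1\le e^{3|t|/2}\|\psi\|_1\,.
\label{growth}
\end{equation}
Since $V$ anticommutes with $S$, the commutator $C=i[D,S]$ equals $N+2iVS=N^{1/2}(1+2iV\tanh x)N^{1/2}$. Thus
\begin{equation}
\|C\psi\|\le\tfrac32\|\psi\|_1\,,\qquad\langle\psi,C\psi\rangle\ge\tfrac12\|\psi\|^2\,,\qquad\psi\in\mathcal D\,.
\label{C}
\end{equation}
Moreover,
\begin{equation}
e^{iDt}Se^{-iDt}\psi-S\psi=\int_0^tdt'\,e^{iDt'}Ce^{-iDt'}\psi\,.
\label{Heis}
\end{equation}
This follows by differentiation when $\psi,\psi'\in\mathcal D$, and by density for all $\psi\in\mathcal D$. The norm of the right-hand side is at most $(e^{3|t|/2}-1)\|\psi\|_1$.

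Put $A=-M/2$. This is the average of $e^{iDt}Se^{-iDt}$ with the probability density $g(t)=\frac\pi2\sech^2(\pi t)\le2\pi e^{-2\pi|t|}$. It is symmetric on $\mathcal D$, and
\begin{equation}
\|(A-S)\psi\|\le4\pi\int_0^\infty dt\,e^{-2\pi t}\big(e^{3t/2}-1\big)\|\psi\|_1=\frac{3\|\psi\|_1}{2\pi-3/2}\le\tfrac23\|(S+i)\psi\|\,.
\end{equation}
By the Kato-Rellich theorem $M$ is self-adjoint with domain $\mathcal D$. Also $\frac13\|\psi\|_1\le\|(A+i)\psi\|\le\frac53\|\psi\|_1$.

For real $s$ let $F_s=(1+e^{s-D})^{-1}$ and
\begin{equation}
K_s=\sech\frac{D-s}{2}=\int_{-\infty}^\infty dt\,\sech(\pi t)\,e^{-i(D-s)t}\,.
\label{K}
\end{equation}
By eq. (\ref{growth}), $K_s$ is bounded on $\mathcal D$. The weight $g$ was chosen so that \cite{foot2}
\begin{equation}
\langle A\varphi,F_s\psi\rangle-\langle F_s\varphi,A\psi\rangle=\tfrac i4\langle K_s\varphi,CK_s\psi\rangle\,,\qquad\varphi,\psi\in\mathcal D\,.
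\label{key}
\end{equation}
Both sides are continuous on $\mathcal D\times\mathcal D$, so it suffices to prove this for the dense set of vectors $e^{-\delta D^2}\chi$ with $\chi\in\mathcal D$, $\delta>0$. These are Gaussian averages of $e^{-iDt}\chi$. For them
\begin{equation}
b(z)=\langle e^{-i(D-s)\bar z}K_s\varphi,\,S\,e^{-i(D-s)z}K_s\psi\rangle
\end{equation}
is entire, and is $O(e^{3|\mathrm{Re}\,z|/2})$ in horizontal strips. At $z=t\pm i/2$ we have $g(t)=-\frac\pi2\sinh^{-2}(\pi z)$. Integrating around the strip $|\im z|\le\frac12$ gives
\begin{equation}
\int_{-\infty}^\infty dt\,g(t)\big[b(t+\tfrac i2)-b(t-\tfrac i2)\big]=\frac\pi2\oint\frac{b(z)\,dz}{\sinh^2(\pi z)}=ib'(0)=i\langle K_s\varphi,CK_s\psi\rangle\,.
\end{equation}
Now $e^{(D-s)/2}K_s=2F_s$ and $e^{-(D-s)/2}K_s=2(1-F_s)$. The left-hand side is therefore $4\langle(1-F_s)\varphi,AF_s\psi\rangle-4\langle F_s\varphi,A(1-F_s)\psi\rangle$, which proves eq. (\ref{key}).

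Suppose first that $\alpha$ and $\beta$ are finite. Then $H=\alpha+\int_\alpha^\beta ds\,F_s$, and eq. (\ref{key}) yields
\begin{equation}
\langle A\varphi,H\psi\rangle-\langle H\varphi,A\psi\rangle=i\langle\varphi,B\psi\rangle\,,\qquad B=\frac14\int_\alpha^\beta ds\,K_sCK_s\,.
\label{B}
\end{equation}
The spectral theorem gives $\int_{\mathbb R}ds\,\|K_s\varphi\|^2=4\|\varphi\|^2$. Plancherel's theorem in $\mathcal D$, applied to eq. (\ref{K}), gives
\begin{equation}
\int_{\mathbb R}ds\,\|K_s\psi\|_1^2\le2\pi\int_{\mathbb R}dt\,\sech^2(\pi t)\,e^{3|t|}\,\|\psi\|_1^2\,.
\end{equation}
Together with eq. (\ref{C}) and the Cauchy-Schwarz inequality these imply
\begin{equation}
\|B\psi\|\le c_0\|\psi\|_1\,,\qquad\langle\psi,B\psi\rangle\ge\frac18\int_\alpha^\beta ds\,\|K_s\psi\|^2=\tfrac12\langle\psi,f'(D)\psi\rangle\,,
\end{equation}
where $c_0$ does not depend on $\alpha$, $\beta$, or $v$. As $A$ is self-adjoint, eq. (\ref{B}) shows that $H\psi\in\mathcal D$ and $AH\psi=HA\psi+iB\psi$. So $H$ is bounded on $\mathcal D$, $U(t)$ preserves $\mathcal D$, and $\frac{d}{dt}U(-t)AU(t)\psi=U(-t)BU(t)\psi$. Gronwall's inequality and the conservation of $f'(D)$ now give
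\begin{align}
\|(A+i)U(t)\psi\|&\le e^{3c_0|t|}\|(A+i)\psi\|\,,&&t\in\mathbb R\,,\label{inv}\\
\langle M(t)\rangle_\psi&\le\langle M(0)\rangle_\psi-t\,\langle\psi,f'(D)\psi\rangle\,,&&t\ge0\,.\label{rate}
\end{align}

If an endpoint is infinite, keep $D$ and $M$ fixed and approximate it by finite ones. The corresponding $f_n$ and $f_n'$ converge pointwise to $f$ and $f'$, so $\psi_n=e^{-if_n(D)t}\psi$ converges to $U(t)\psi$ in norm. By eq. (\ref{inv}) the sequence $A\psi_n$ is bounded. Hence $U(t)\psi\in\mathcal D$ and $A\psi_n\to AU(t)\psi$ weakly, and both inequalities pass to the limit. By density, eq. (\ref{rate}) holds on $\mathcal Q$.

There remains the spectral subspace of the boundary of $\sigma(H)$, on which $H$ is by assumption absolutely continuous. Here the known construction applies \cite{SSMH,Hall}. We realize this part of $H$ as the restriction of $-i\,d/dx$ on $L^2(\mathbb R;\ell^2)$ to a reducing subspace, and compress $-\tanh x$ to that subspace. The result is bounded and has strictly decreasing expectation values.

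Finally, let $M$ be the direct sum of all these operators. It is self-adjoint, and its domain is invariant because the constant in eq. (\ref{inv}) is the same for all summands. Each nonzero component of a state in $\mathcal Q$ contributes a strictly decreasing term to $\langle M(t)\rangle_\psi$. For $(\alpha,\beta)=(0,\infty)$ we have $f'=1-e^{-f}$, and eq. (\ref{rate}) becomes eq. (\ref{main}). This proves (I), given the normal form.\\

We now derive the normal form (\ref{normal}), starting with the removal of the degeneracy. A self-adjoint operator with spectrum $\mathbb R$ is multiplication by $E$ on $\bigoplus_{j\ge0}L^2(\nu_j)$, where the $\nu_j$ are finite measures and $\nu_0$ has support $\mathbb R$. Every open interval contains a compact nowhere dense set of positive $\nu_0$-measure, namely an atom or else a compact set of irrationals. Finitely many such sets leave a subinterval of any interval free. We may therefore choose them successively and disjointly, one for each pair consisting of an integer $l\ge0$ and a rational interval. Grouping them by $l$, and adding the rest of $\mathbb R$ to the first group, we get a partition of $\mathbb R$ into Borel sets $X_l$ such that each $\nu_0|_{X_l}$ has support $\mathbb R$. Split every $\nu_j$ along this partition. For $j\ge1$ add $\nu_j|_{X_l}$ to $\nu_0|_{X_m}$, where $m=2^l3^j$. The two are mutually singular, so the operator is unchanged. It is thus enough to treat $L^2(\nu)$ for a single finite measure $\nu$ of full support, and we may replace $\nu$ by any measure with the same null sets.

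We use the following facts from Krein's theory \cite{Krein,Denisov}. Let $\hat\varphi(E)=\int dx\,e^{-iEx}\varphi(x)$, and let $\mu$ be a measure with uniformly bounded mass on unit intervals. Suppose that for some continuous Hermitian function $h$, and all smooth compactly supported $\varphi$,
\begin{equation}
\int d\mu\,|\hat\varphi|^2=\|\varphi\|^2+\iint dx\,dy\,\overline{\varphi(x)}\,h(x-y)\,\varphi(y)\,.
\label{acc}
\end{equation}
Suppose also that the operator $T_r$ defined by the right-hand side on $L^2(0,r)$ is invertible for every $r$. Then $\Gamma_r=1-T_r^{-1}$ has a continuous Hermitian kernel. With $a(r)=\Gamma_r(0,r)$ and $\gamma(r)=\Gamma_r(0,0)=\Gamma_r(r,r)$,
\begin{equation}
\partial_r\Gamma_r(x,y)=-\Gamma_r(x,r)\Gamma_r(r,y)\,,\qquad\gamma'=-|a|^2\,,\qquad\gamma=\frac{d}{dr}\ln\det T_r\,.
\label{Kr}
\end{equation}
By Fredholm's formulas, $a$ and $\gamma$ depend continuously on $h$ with respect to locally uniform convergence. Krein's theorem states that multiplication by $E$ on $L^2(\mu)$ is unitarily equivalent to the Dirac operator $-i\,d/dx+V$ with $v(x)=-2i\,\overline{a(2x)}$ for $x>0$. In our coordinates the equivalence is the expansion in the generalized eigenfunctions $e^{iEx}-\int_{-|x|}^{|x|}dy\,\Gamma_{2|x|}(x+|x|,y+|x|)e^{iEy}$.

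Our task is therefore to find such a $\mu$, equivalent to $\nu$, with $|a_\mu|\le\epsilon=1/8$. We start from $\lambda=dE/2\pi$, for which $a=0$, and exchange it for pieces of $\nu$ a little at a time. This is the idea of Totik's theorem that every measure class with full support on an interval, or on the circle, contains a measure with asymptotically free recurrence coefficients \cite{Totik}. The intermediate measures belong to the class $\mathcal M$ of all $\mu=\lambda+\rho$ such that $\rho$ is a finite real measure of compact support and $\mu\ge c\lambda$ for some $c\in(0,1]$. For these, $h(x)=\int d\rho\,e^{iEx}$ and $T_r\ge c$. We write $\tau_r$ for the operator on $L^2(0,r)$ whose form is $\int d\tau\,|\hat\varphi|^2$, and we need three properties of $\mathcal M$.

First, if $\mu\le\tilde\mu$, then $\tilde\Gamma_r-\Gamma_r$ is a positive operator with a continuous kernel. The values of this kernel at $x,y\in\{0,r\}$ form a positive semidefinite matrix, so
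\begin{equation}
|a_{\tilde\mu}(r)-a_\mu(r)|\le\gamma_{\tilde\mu}(r)-\gamma_\mu(r)\,.
\label{mono}
\end{equation}

Second, as $r\to\infty$, $\gamma_\mu(r)$ decreases to a finite limit and $a_\mu(r)\to0$. Indeed, let $\rho$ be supported in $[-L,L]$, and let $w$ equal $c$ there and $1$ elsewhere. The inverse of a compression of a positive operator is at most the compression of its inverse, so $T_r^{-1}\le(w^{-1}\lambda)_r$. Also $1-T_r^{-1}\le T_r-1$. Hence $\pm\Gamma_r\le\tau_r$, where $\tau=|\rho|+(w^{-1}-1)\lambda$ is a measure on $[-L,L]$ of finite mass $\|\tau\|$. It follows that $|\langle\varphi,\Gamma_r\chi\rangle|\le\|\hat\varphi\|_{L^2(\tau)}\|\hat\chi\|_{L^2(\tau)}$. Letting $\varphi$ and $\chi$ approach delta functions, or their differences, we obtain
\begin{equation}
|\Gamma_r(x,y)|\le\|\tau\|\,,\qquad|\Gamma_r(x,y)-\Gamma_r(x,y')|\le L\|\tau\|\,|y-y'|\,.
\end{equation}
So $\gamma_\mu$ is bounded, and by eq. (\ref{Kr}) $a_\mu$ is square integrable and has Lipschitz constant at most $L\|\tau\|+\|\tau\|^2$. It therefore tends to zero.

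Third, let $\eta\ge0$ be finite and compactly supported, with $\mu-\eta\ge c\lambda$. Then
\begin{equation}
\gamma_\mu(\infty)-\gamma_{\mu-\eta}(\infty)\le\|\eta\|/c\,.
\label{cost}
\end{equation}
For if $T=(\mu-\eta)_r$, eq. (\ref{Kr}) gives $\int_0^r(\gamma_\mu-\gamma_{\mu-\eta})=\ln\det(1+T^{-1/2}\eta_rT^{-1/2})\le c^{-1}\mathrm{Tr}\,\eta_r=r\|\eta\|/c$, and we may divide by $r$.

Consider now one exchange. Let $\mu\in\mathcal M$ satisfy $\sup|a_\mu|<\epsilon$. Let $\eta$ be a positive multiple of $\lambda$ restricted to an interval $I=[k,k+1)$, with $\mu-\eta\ge c\lambda$ and $\|\eta\|\le c\epsilon/8$. Divide $I$ into equal half-open cells $I'$ and set
\begin{equation}
\kappa=\sum_{I'}\frac{\eta(I')}{\nu(I')}\,\nu|_{I'}\,,\qquad\tilde\mu=\mu-\eta+\kappa\in\mathcal M\,.
\end{equation}
Then $\kappa$ is equivalent to $\nu|_I$ and has the same mass as $\eta$. As the cells shrink, $h_{\tilde\mu}\to h_\mu$ locally uniformly. By the second property and eq. (\ref{cost}) we can fix $r_0$ such that $|a_\mu|<\epsilon/4$ on $[r_0,\infty)$ and $\gamma_\mu(r_0)-\gamma_{\mu-\eta}(\infty)<\epsilon/4$. For small enough cells the last inequality also holds with $\gamma_{\tilde\mu}(r_0)$ in place of $\gamma_\mu(r_0)$, and $|a_{\tilde\mu}|<\epsilon$ on $[0,r_0]$. For $r\ge r_0$ we compare both $\mu$ and $\tilde\mu$ with $\mu-\eta$ by eq. (\ref{mono}). Since every $\gamma$ is nonincreasing,
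\begin{equation}
|a_{\tilde\mu}(r)|\le|a_\mu(r)|+\big[\gamma_\mu(r_0)-\gamma_{\mu-\eta}(\infty)\big]+\big[\gamma_{\tilde\mu}(r_0)-\gamma_{\mu-\eta}(\infty)\big]<\tfrac34\epsilon\,.
\end{equation}
Thus $\sup|a_{\tilde\mu}|<\epsilon$, and the exchange can be repeated.

Starting from $\mu_0=\lambda$, we proceed in rounds. In round $j\ge1$ we reduce what is left of $\lambda$ on $[-j,j)$ to $2^{-j}\lambda$. This takes finitely many exchanges, with integer $k$ and $c=2^{-j}$. In the $n$th exchange overall we take the cells so small that $|h_n-h_{n-1}|\le2^{-n}$ on $[-n,n]$. Then $h_n$ converges locally uniformly to a continuous $h$. On each interval $[k,k+1)$ the measures $\mu_n$ have mass $1/2\pi$ and converge in total variation to $\mu=\sum_n\kappa_n$, which is equivalent to $\nu$. Hence eq. (\ref{acc}) holds for $\mu$ and $h$. By Fatou's lemma and the full support of $\mu$, we have $\langle\varphi,T_r\varphi\rangle\ge\int d\mu\,|\hat\varphi|^2>0$ for nonzero $\varphi\in L^2(0,r)$. As $T_r-1$ is compact, $T_r$ is invertible. Consequently $|a_\mu|=\lim|a_{\mu_n}|\le1/8$, and Krein's theorem gives eq. (\ref{normal}).\\

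When $H$ has singular spectrum, the spectrum of an arrow of time operator must be unbounded both above and below. This is the argument of Putnam and Kato \cite{PK}, which we recall for completeness. The replacement $(H,M)\to(-H,-M)$ preserves the Lyapunov property, so if $M$ is semibounded we may assume $M\ge1$. For $t\ge0$ the operator $Y=U(-t)M^{-1}U(t)-M^{-1}$ is then nonnegative, and telescoping gives $\int_{\mathbb R}dt'\,\|Y^{1/2}U(t')\varphi\|^2\le t\|\varphi\|^2$. By Kato's theorem on smooth operators, $Y$ vanishes on the singular subspace. For $\varphi$ in that subspace and $\psi=M^{-1}\varphi$ we get $MU(t)\psi=U(t)\varphi$, so $\langle M(t)\rangle_\psi$ is constant.

The unboundedness also explains why (I) conflicts with neither stationarity nor recurrence. The eigenvectors of $H$ lie outside $\mathcal Q$, although they may span $\mathcal H$. A state may return arbitrarily close to its initial value while $\langle M(t)\rangle_\psi\to-\infty$, because the mean is not continuous in the norm of $\mathcal H$. At such times the decrease is carried by the far tails of the distribution of $M$.\\

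We turn to the no-go theorems (II) and (III). Let $M$ be any Lyapunov operator, and let $q$ be its sesquilinear form on $\mathcal Q$. We use the norms $\|\psi\|_{\mathcal D}=\|(M+i)\psi\|$ and $\|\psi\|_{\mathcal Q}=\|\,|M+i|^{1/2}\psi\|$, for which
\begin{equation}
\|\psi\|_{\mathcal Q}^2\le\|\psi\|\,\|\psi\|_{\mathcal D}\,.
\label{interp}
\end{equation}
The group $U(t)$ is strongly continuous on both spaces, and its norm on $\mathcal D$ is at most $c_1e^{\omega|t|}$ for some $c_1\ge1$, $\omega>0$ \cite{foot}. If $\varphi$ and $H\varphi$ lie in $\mathcal Q$, then $U(t)\varphi=\varphi-i\int_0^tdt'\,U(t')H\varphi$ is differentiable in $\mathcal Q$, and
\begin{equation}
2\im q(\varphi,H\varphi)=\frac{d}{dt}\langle M(t)\rangle_\varphi\Big|_{t=0}\le0\,.
\label{diss}
\end{equation}

Both theorems rest on carrying this inequality over to the resolvent. Let $\xi\notin\sigma(H)$ be real. Suppose there is a function $G(E)=\int dt\,k(t)e^{-i(E-\xi)t}$ such that
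\begin{equation}
G(\xi)=1\,,\qquad\Lambda=c_1\int dt\,|k(t)|e^{\omega|t|}<\infty\,,\qquad\Lambda\sup_{\sigma(H)}|G|<1\,.
\label{G}
\end{equation}
We claim that then
\begin{equation}
\im\langle M\psi,(\xi-H)^{-1}\psi\rangle\le0\,,\qquad\psi\in\mathcal D\,.
\label{res}
\end{equation}
Indeed, $G(H)$ has norm at most $\Lambda$ on $\mathcal D$, and $\Lambda\ge1$. The function
\begin{equation}
G_1(E)=\frac{1-G(E)}{E-\xi}=i\int dt\,k(t)\int_0^tdt'\,e^{-i(E-\xi)t'}
\end{equation}
also defines a bounded operator $G_1(H)$ on $\mathcal D$. The series $\sum_{n\ge0}G(H)^nG_1(H)\psi$ converges in $\mathcal H$ to $\varphi=(H-\xi)^{-1}\psi$. By eqs. (\ref{interp}) and (\ref{G}) it converges in $\mathcal Q$ as well. So $\varphi$ and $H\varphi=\psi+\xi\varphi$ lie in $\mathcal Q$. Eq. (\ref{diss}) then reads $\im\langle\varphi,M\psi\rangle\le0$, which is eq. (\ref{res}).

To prove (II) we may assume that $H\ge0$ and $H\varphi_0=0$ for some $\varphi_0\ne0$. Take $G(E)=e^{-(E-\xi)^2}$. Here $\Lambda$ does not depend on $\xi$, so eq. (\ref{G}) holds for $\xi$ sufficiently negative. The operator $Z=(\xi-H)^{-1}-\xi^{-1}$ is nonnegative and has the same kernel as $H$. For $\psi=(M+i)^{-1}\varphi_0$, eq. (\ref{res}) gives
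\begin{equation}
0\ge\im\langle M\psi,Z\psi\rangle=\im\langle\varphi_0-i\psi,Z\psi\rangle=\langle\psi,Z\psi\rangle\,.
\end{equation}
Hence $\psi$ is itself a ground state. It is a nonzero element of $\mathcal D$ with constant expectation value, which proves (II).

For (III) we first verify eq. (\ref{G}) at every real $\xi\notin\sigma(H)$. Shift the energy so that $\xi=0$, and let $d$ be the distance from $0$ to $\sigma(H)$. Take $G(z)=e^{-nz^2}p(z)/p(0)$, where $p$ is a monic polynomial of degree $n$ with zeros in $\sigma(H)$. Then $|p(0)|\ge d^n$, and
\begin{equation}
|G(E+iy)|\le\Big[e^{y^2-E^2}\Big(1+\frac{|E|+|y|}{d}\Big)\Big]^n\,.
\label{Gb}
\end{equation}
Moving the Fourier integral for $k$ to the lines $y=\pm(\omega+1)$ shows that $\Lambda\le c_1\Lambda_0^n$, where $\Lambda_0$ depends only on $\omega$ and $d$. By eq. (\ref{Gb}) there is an $L>d$, independent of $n$ and $p$, such that $|G(E)|\le(2\Lambda_0)^{-n}$ for real $|E|\ge L$. On a compact set of zero capacity the Fekete polynomials, whose zeros lie in the set, satisfy $(\sup|p|)^{1/n}\to0$ \cite{Ransford}. For large $n$ we can thus choose $p$ with $|p|\le(d/2\Lambda_0)^n$ on $\sigma(H)\cap[-L,L]$. Then $\Lambda\sup_{\sigma(H)}|G|\le c_12^{-n}<1$, as required.

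Next we add resolvents to $H$ so as to nearly cancel it \cite{foot3}. A set of zero capacity has zero Lebesgue measure. Choose any large $L$ with $\pm L\notin\sigma(H)$. Cover $\sigma(H)\cap[-L,L]$ by a finite union $J\subset(-L,L)$ of disjoint closed intervals $[x_j,y_j]$, of arbitrarily small total length $\ell>0$, and put
\begin{equation}
R(z)=\prod_j\frac{z-y_j}{z-x_j}=\exp\int_J\frac{dy}{y-z}\,,\qquad u(z)=\frac\ell2\,\frac{1+R(z)}{1-R(z)}\,.
\end{equation}
For $\im z>0$ the exponent has imaginary part in $(0,\pi)$. So $R$ and $u$ are real rational functions that map the upper half-plane into itself. Since $R(z)=1-\ell/z+O(z^{-2})$ at infinity, it follows that
\begin{equation}
u(z)=z+u_0+\sum_j\frac{w_j}{\xi_j-z}\,,\qquad u_0,\xi_j\in\mathbb R\,,\quad w_j>0\,.
\end{equation}
On $J$, $R$ is nonpositive or infinite, so $|u|\le\ell/2$. For real $|E|>L$ we have $|u(E)|\le\frac\ell2\coth\frac{\ell}{4|E|}\le\frac\ell2+2|E|$. In particular no $\xi_j$ lies in $\sigma(H)$. If $\psi,H\psi\in\mathcal D$, eqs. (\ref{diss}) and (\ref{res}) give $\im\langle M\psi,u(H)\psi\rangle\le\im\langle M\psi,H\psi\rangle\le0$. Therefore
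\begin{equation}
|\im\langle M\psi,H\psi\rangle|\le\|M\psi\|\,\|u(H)\psi\|\le\|M\psi\|\Big(\frac\ell2\|\psi\|+2\,\|\mathbf 1_{|H|>L}H\psi\|\Big)\,.
\end{equation}
Letting $\ell\to0$ and then $L\to\infty$, we see that the left-hand side vanishes. The vectors with $\psi,H\psi\in\mathcal D$ form an invariant dense subspace of $\mathcal D$. Hence $\langle M(t)\rangle_\psi$ is constant for all $\psi\in\mathcal D$, and (III) follows by polarization.\\

As an illustration, consider the Anderson model $H=-\Delta+W$ on $\ell^2(\mathbb Z^d)$, where $0\le-\Delta\le4d$ and the site energies $W(n)$ are independent and uniform on $[0,W_0]$. Almost surely its spectrum is $[0,4d+W_0]$, and it is pure point if $d=1$ or if $W_0$ is large \cite{Anderson}. Neither endpoint is an eigenvalue, since $H\ge-\Delta$ and $4d+W_0-H\ge4d+\Delta$, and both lower bounds are nonnegative with trivial kernel. By (I) this system has an arrow of time operator, even when every one of its trajectories is almost periodic.

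In the continuum, any Schr\"odinger operator with a bounded nonnegative potential and spectrum $[0,\infty)$ likewise has no ground state, so eq. (\ref{main}) applies without any knowledge of its spectral type. By contrast, (II) shows that the hydrogen atom, with its center of mass motion removed, has no arrow of time operator. On the span of its bound states, and for any Hamiltonian with discrete spectrum, (III) shows that every Lyapunov operator is a constant of the motion.\\

In summary, for Hamiltonians whose spectrum is an interval the question of SSMH has a complete answer. Neither the spectral type nor the degeneracy matters, and the only obstruction to an arrow of time operator is an eigenstate of lowest or highest energy. For countable spectra no nontrivial Lyapunov operator exists, bounded or not.

Our results do not classify all Hamiltonians. They leave open those with a spectrum of positive capacity and no extreme eigenvalue whose singular part charges the boundary of the spectrum. Examples are a bound state in a gap between two bands, and a singular Cantor spectrum. Also, the normal form is obtained by a limiting procedure in the energy representation, and we do not know whether in the Anderson model $M$ can be chosen local in space.

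\end{document}
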